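\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cri}{\mathrm{cr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Continuation of pressure-driven fronts]
{Global continuation of pressure-driven water-wave fronts by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady planar gravity waves with general vorticity that are driven by a monotone step in the surface pressure. Chu, Wang and Zhang recently obtained two global branches of monotone fronts for this problem by analytic global bifurcation theory. We give a short proof of their theorem from the local implicit function theorem, the maximum principle and linear elliptic estimates. The horizontal derivative of a monotone front yields a barrier for the linearized problem, which is therefore invertible along both branches. It follows in addition that the branches form one analytic graph over the pressure strength.
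\end{abstract}

\maketitle

\section{Introduction}

This paper concerns steady rotational flow of an ideal fluid over a flat bed, under gravity and a prescribed surface pressure $\beta r(x)$. The profile $r$ increases from $0$ to $1$, and the strength $\beta$ is a parameter. A supercritical shear flow is given upstream. The solutions of interest are monotone fronts, which join this flow to a second shear flow downstream.

Constantin and Strauss~\cite{CS} constructed large periodic waves with vorticity by applying global bifurcation theory to an elliptic equation for the height of the streamlines. Wheeler treated solitary waves in the same formulation, first at constant pressure~\cite{W13} and then under a localized pressure disturbance~\cite{W15}. For fronts, Chen, Walsh and Wheeler~\cite{CWW} extended the analytic theory of Dancer and Buffoni--Toland~\cite{BT} to cover the loss of compactness that can occur on an infinite cylinder.

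The pressure step was studied by Chu, Wang and Zhang~\cite{CWZ}. Their main result~\cite[Theorem 6.3]{CWZ} provides a branch of increasing fronts with $\beta>0$ and a branch of decreasing fronts with $\beta<0$. Unless the horizontal relative velocity comes arbitrarily close to zero, the first branch approaches a critical downstream flow and $\beta$ is unbounded on the second. Their proof, the only earlier one known to us, computes a Fredholm index and applies a global continuation theorem from~\cite{CWW}. It then excludes closed loops by a nodal argument, and loss of compactness by a flow-force identity. The a priori bounds use Lieberman's estimates for nonlinear boundary value problems~\cite{Lie}.

We prove the same result, in the sharper form of Theorem~\ref{thm:main}, by a continuity argument in $\beta$. It needs no global bifurcation theory, index computation, flow force or nonlinear regularity theory. Three observations take their place.

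First, the pressure breaks translation invariance with a favorable sign. If $h$ is the height function of a monotone front, then $|h_q|$ is a supersolution of the linearized problem, strict on the surface. Combined with supercriticality at the two ends, it gives a barrier. The barrier makes the linearization invertible and also forces nearby solutions to be monotone. Second, a local limit of monotone fronts is trapped between two supercritical flows, so Bernoulli's law alone identifies its end states. This gives compactness. Third, $h_q$ and a function of the fluid speed solve a linear system of Cauchy--Riemann type, from which the a priori bounds follow.

Several ingredients are borrowed. The functional setting is that of~\cite{CWZ}, where barriers are used near laminar flows and where the translation argument of our Lemma~\ref{lem:iso} also appears. The link between positive supersolutions, the maximum principle and solvability is classical~\cite{PW,BNV}. So is the use of the derivative of a monotone front to control the kernel of the linearization in translation-invariant problems; see~\cite{BN,CWW2}. The function in Lemma~\ref{lem:speed} is a $P$-function in the sense of Sperb~\cite{Sp}, and such functions were applied to water waves in~\cite{CS,V}. Estimating a gradient through the linear equation for one derivative is standard~\cite[Chapters 12 and 13]{GT}, and Lemma~\ref{lem:compact} uses P\'olya's argument for the uniform convergence of monotone functions.

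Section~\ref{sec:form} sets up the problem, and Section~\ref{sec:lin} treats linear problems that admit a barrier. Section~\ref{sec:loc} constructs a barrier at each monotone front. Section~\ref{sec:comp} contains the a priori bounds, and Section~\ref{sec:glob} proves the main theorem.

As for notation, $C_b^{k+\alpha}$ is the space of functions with finite global H\"older norm $\|\cdot\|_{k+\alpha}$, and $\|\cdot\|_0$ is the supremum norm. Convergence in $C^k_\loc$ means $C^k$ convergence on compact subsets of the closed strip. The letters $c$ and $C$ stand for positive constants whose values may vary.

\section{The height equation and its far-field states}\label{sec:form}

\subsection{Equations and laminar flows}
Let $\psi$ be the stream function in the moving frame, equal to $m>0$ on the bed $y=0$ and to $0$ on the surface. We have $-\Delta\psi=\gamma(\psi)$, where $\gamma$ is the vorticity function, and we consider unidirectional flows, for which $\psi_y<0$. In the variables $q=x$ and $p=-\psi$, the fluid fills the strip $\Omega=\R\times(-m,0)$, with top $\mathcal T=\{p=0\}$ and bottom $\mathcal B=\{p=-m\}$. Put
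\[
\Gamma(p)=\int_0^p\gamma(-s)\,ds,\qquad
a(\xi)=\Bigl(\frac{\xi_1}{\xi_2},\,-\frac{1+\xi_1^2}{2\xi_2^2}\Bigr)\quad(\xi_2>0).
\]
The problem for the height $h(q,p)=y$ is (see~\cite{CS,W15,CWZ})
\begin{equation}\label{eq:h}
\begin{aligned}
\dv a(\nabla h)+\Gamma'(p)&=0&&\text{in }\Omega,\\
-a_2(\nabla h)+gh+\beta r(q)-Q/2&=0&&\text{on }\mathcal T,\\
h&=0&&\text{on }\mathcal B,
\end{aligned}
\end{equation}
where $g>0$ is gravity and $Q$ is the total head. The horizontal relative velocity is $-1/h_p$, and the squared relative speed is $(1+h_q^2)/h_p^2$.

The $q$-independent solutions of the first and third equations are the laminar flows
\[
H(p;\mu)=\int_{-m}^p\frac{ds}{\sqrt{\mu+2\Gamma(s)}},\qquad \mu>-2\min\Gamma .
\]
Their depth $\mathcal D$, Bernoulli constant $\mathcal Q$ and Froude number $F$ are given by
\[
\mathcal D(\mu)=H(0;\mu),\quad
\mathcal Q(\mu)=\frac\mu2+g\mathcal D(\mu),\quad
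F(\mu)^{-2}=g\int_{-m}^0H_p(p;\mu)^3\,dp .
\]
Both $\mathcal D$ and $F^{-2}$ decrease strictly to $0$. Since $\Gamma$ is Lipschitz, $F^{-2}\to\infty$ as $\mu\downarrow-2\min\Gamma$. Hence $F=1$ at exactly one value $\lambda_\cri>-2\min\Gamma$, and we set $d_\cri=\mathcal D(\lambda_\cri)$. A laminar flow is \emph{supercritical} if $F>1$, or equivalently if its depth is less than $d_\cri$.

\begin{assumption}\label{ass}
We have $0<\alpha<1$, $\gamma\in C^{2+\alpha}([0,m])$ and $r\in C_b^{3+\alpha}(\R)$, with $r'>0$, $r(-\infty)=0$ and $r(+\infty)=1$. The upstream flow $H=H(\cdot\,;\lambda)$ is supercritical, and $Q=2\mathcal Q(\lambda)$.
\end{assumption}

This assumption is in force throughout. It is weaker than the hypotheses of~\cite{CWZ}, which require more derivatives and exponential convergence of $r$.

Because $\mathcal Q'=\frac12(1-F^{-2})$, the function $\mathcal Q$ increases strictly to infinity on $(\lambda_\cri,\infty)$. Thus, with $\beta_\cri=\mathcal Q(\lambda)-\mathcal Q(\lambda_\cri)>0$, the equation
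\[
\mathcal Q(\lambda_+(\beta))+\beta=\mathcal Q(\lambda)
\]
defines a decreasing homeomorphism $\lambda_+\colon(-\infty,\beta_\cri)\to(\lambda_\cri,\infty)$. We write
\[
H_\beta=H(\cdot\,;\lambda_+(\beta)),\qquad F_+(\beta)=F(\lambda_+(\beta)).
\]
Then $H_0=H$, and $F_+(\beta)\downarrow1$ as $\beta\uparrow\beta_\cri$.

\subsection{The operator equation}
Let $C_\infty^{k+\alpha}$ be the closed subspace of $C_b^{k+\alpha}$ formed by the functions $u$ that have pointwise limits $u_\pm$ as $q\to\pm\infty$. By the Arzel\`a--Ascoli theorem, the translates of such a function converge to $u_\pm$ in $C^k_\loc$. So $u-u_\pm$ and its derivatives of order at most $k$ tend to zero uniformly in $p$, and this is the two-ended space of~\cite{CWZ}. For $*\in\{b,\infty\}$, let
\[
\mathscr X_*=\{w\in C_*^{3+\alpha}(\overline\Omega):w|_{\mathcal B}=0\},\qquad
\mathscr Y_*=C_*^{1+\alpha}(\overline\Omega)\times C_*^{2+\alpha}(\mathcal T).
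\]
We always write $h=H+w$. The left sides of the first two equations in \eqref{eq:h} define a map $\mathcal F\colon\mathscr U\to\mathscr Y_\infty$ on
\[
\mathscr U=\{(\beta,w)\in\R\times\mathscr X_\infty:\beta<\beta_\cri,\ \inf h_p>0\}.
\]
It is real analytic, since $a$ is rational and uniformly positive functions are invertible in the Banach algebra $C_\infty^{2+\alpha}$.

\begin{lemma}[Far-field states]\label{lem:ends}
If $\mathcal F(\beta,w)=0$ and $\sup_{\mathcal T}h<d_\cri$, then $h_-=H$ and $h_+=H_\beta$.
\end{lemma}

\begin{proof}
Letting $q\to\pm\infty$ in \eqref{eq:h} gives $h_\pm=H(\cdot\,;\mu_\pm)$, with $\mathcal Q(\mu_-)=\mathcal Q(\lambda)$ and $\mathcal Q(\mu_+)=\mathcal Q(\lambda)-\beta$. The bound on the depth places $\mu_\pm$ in $(\lambda_\cri,\infty)$, where $\mathcal Q$ is injective.
\end{proof}

By a \emph{monotone front} we mean a zero $(\beta,w)\in\mathscr U$ of $\mathcal F$ such that
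\begin{equation}\label{eq:M}
\sup_{\mathcal T}h<d_\cri,\qquad \sigma\beta\ge0,\qquad \sigma h_q\ge0\ \text{ in }\Omega
\end{equation}
for some $\sigma\in\{-1,1\}$. The set of monotone fronts is denoted by $\mathcal M$. By Lemma~\ref{lem:ends}, the height of a monotone front lies between $H$ and $H_\beta$. In particular, $(0,0)$ is the only point of $\mathcal M$ with $\beta=0$.

\section{Linear analysis}\label{sec:lin}

In this section $A$ is any bounded, symmetric, uniformly positive definite matrix field. For $\kappa\ge0$, put
\[
Lu=\dv(A\nabla u)\ \text{ in }\Omega,\qquad B_\kappa u=-(A\nabla u)_2+\kappa u\ \text{ on }\mathcal T .
\]

\subsection{Two standard estimates}
Besides textbook facts from~\cite{GT}, we use the following linear estimates. Here $\Omega_j=(j,j+1)\times(-m,0)$ for $j\in\R$.

\smallskip
\noindent(E1) \emph{Schauder estimate.} Let $k\in\{0,1,2\}$, $0<\delta<1$, $A\in C_b^{k+\delta}$ and $f_2\in C_b^{k+\delta}$. Let $f_1\in C_b^{k-1+\delta}$ if $k\ge1$, and $f_1=0$ if $k=0$. If $u\in H^1_\loc(\overline\Omega)$ is a weak solution of $Lu=f_1$, $B_0u=f_2$, $u|_{\mathcal B}=0$, then $u\in C^{k+1+\delta}_\loc(\overline\Omega)$ and
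\[
\|u\|_{k+1+\delta}\le C\Bigl(\|f_1\|_{k-1+\delta}+\|f_2\|_{k+\delta}+\sup_j\|u\|_{L^2(\Omega_j)}\Bigr).
\]
The constant depends only on $k$, $\delta$, $m$, $\|A\|_{k+\delta}$ and the ellipticity constant. This is the local Schauder theory, applied on translates of one rectangle. See~\cite[Chapters 6 and 8]{GT} for the interior and the Dirichlet boundary. For the conormal boundary see~\cite{ADN}, or the unweighted case of~\cite[Section 2]{TTV}.

\smallskip
\noindent(E2) \emph{Meyers' estimate}~\cite{Me}. Let $D'\subset D$ be concentric discs of radii $m/2$ and $m$, and let $A$ be measurable on $D$. There are $s>2$ and $C$, depending only on $m$ and on the bounds for the eigenvalues of $A$, such that every weak solution $u\in H^1(D)$ of $\dv(A\nabla u)=\dv G$ with $G\in L^s(D)$ satisfies
\[
\|\nabla u\|_{L^s(D')}\le C\bigl(\|u\|_{L^2(D)}+\|G\|_{L^s(D)}\bigr).
\]

\subsection{Barriers and invertibility}
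Now let $A\in C_b^{2+\alpha}(\overline\Omega)$. A \emph{barrier} for $(L,B_\kappa)$ is a function $\Phi\in C_b^{2+\alpha}(\overline\Omega)$ with
\[
\Phi\ge1,\qquad L\Phi\le-1,\qquad B_\kappa\Phi\le-1 .
\]
For $\kappa=0$ a barrier always exists, namely
\begin{equation}\label{eq:phi}
\varphi(p)=1+e^{\nu m}-e^{-\nu p}\qquad\text{with $\nu$ large}.
\end{equation}
Indeed, $L\varphi=\nu e^{-\nu p}(\partial_qA_{12}+\partial_pA_{22}-\nu A_{22})$ and $B_0\varphi=-\nu A_{22}$.

\begin{lemma}[Maximum principle]\label{lem:mp}
Suppose that $(L,B_\kappa)$ has a barrier. If $u\in C_b^2(\overline\Omega)$ satisfies $Lu\le0$, $B_\kappa u\le0$ and $u|_{\mathcal B}\ge0$, then $u\ge0$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a barrier and $\Psi=\Phi\cosh(\varepsilon q)$. Both $L\Psi$ and $B_\kappa\Psi$ are at most $(-1+C\varepsilon)\cosh(\varepsilon q)$, which is negative for small $\varepsilon>0$. If $u$ is negative somewhere, then $-u/\Psi$ attains a positive maximum $t$, because it tends to zero at both ends. The function $v=u+t\Psi\ge0$ satisfies $Lv<0$ and $B_\kappa v<0$, and it vanishes at a point of $\Omega\cup\mathcal T$. But $Lv\ge0$ at an interior zero. At a zero on $\mathcal T$ we have $v_q=0$ and $v_p\le0$, so $B_\kappa v\ge0$. Either case is a contradiction.
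\end{proof}

\begin{lemma}[Invertibility]\label{lem:iso}
If $(L,B_\kappa)$ has a barrier, then it is an isomorphism $\mathscr X_b\to\mathscr Y_b$. If moreover $A\in C_\infty^{2+\alpha}$, then it is an isomorphism $\mathscr X_\infty\to\mathscr Y_\infty$.
\end{lemma}

\begin{proof}
A barrier $\Phi$ for $(L,B_\kappa)$ is also one for $(L,B_t)$ when $0\le t\le\kappa$. Let $u\in\mathscr X_b$ and $f=(Lu,B_tu)$. Lemma~\ref{lem:mp}, applied to $\|f\|_{\mathscr Y_b}\Phi\pm u$, gives $\|u\|_0\le C\|f\|_{\mathscr Y_b}$. We insert this in (E1) and absorb the term $t\|u\|_{2+\alpha}$ by interpolation. The result is
\begin{equation}\label{eq:apriori}
\|u\|_{3+\alpha}\le C\|(Lu,B_tu)\|_{\mathscr Y_b},\qquad 0\le t\le\kappa .
\end{equation}
By the method of continuity~\cite[Theorem 5.2]{GT}, the first claim follows if $(L,B_0)$ is onto. The form $\int_\Omega A\nabla u\cdot\nabla v$ is coercive on $\{u\in H^1(\Omega):u|_{\mathcal B}=0\}$ by Poincar\'e's inequality. For compactly supported data, the Lax--Milgram theorem therefore gives a solution, which belongs to $\mathscr X_b$ by (E1). For general $f\in\mathscr Y_b$, solve with data $\chi(q/n)f$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. By \eqref{eq:apriori}, a subsequence of these solutions converges in $C^3_\loc$ to a solution in $\mathscr X_b$ with data $f$.

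Next let $A\in C_\infty^{2+\alpha}$ and $f\in\mathscr Y_\infty$, and let $u\in\mathscr X_b$ be the solution. Every sequence $q_n\to+\infty$ has a subsequence along which the translates of $u$ and $\Phi$ by $q_n$ converge in $C^2_\loc$. The limits are a solution in $\mathscr X_b$ and a barrier for the problem with coefficients $A_+$ and data $f_+$. By Lemma~\ref{lem:mp} that problem has only one solution in $\mathscr X_b$, and translation invariance makes it independent of $q$. Hence $u$ converges to it as $q\to+\infty$. The same holds at $-\infty$, so $u\in\mathscr X_\infty$.
\end{proof}

\section{Monotonicity and local continuation}\label{sec:loc}

From now on $L$ and $B_\kappa$ are formed with the matrix
\[
A=Da(\nabla h)=
\begin{pmatrix}h_p^{-1}&-h_qh_p^{-2}\\-h_qh_p^{-2}&(1+h_q^2)h_p^{-3}\end{pmatrix},
\qquad \det A=h_p^{-4}.
\]
At each point of $\mathscr U$ this matrix is uniformly positive definite and belongs to $C_\infty^{2+\alpha}$, and $\mathcal F_w=(L,B_g)$. If $h$ solves \eqref{eq:h}, differentiation in $q$ yields
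\begin{equation}\label{eq:hq}
Lh_q=0,\qquad B_gh_q=-\beta r',\qquad h_q|_{\mathcal B}=0 .
\end{equation}
The next proposition is the main step of the paper.

\begin{prop}[A barrier at every front]\label{prop:barrier}
At every point of $\mathcal M$, the pair $(L,B_g)$ has a barrier.
\end{prop}

\begin{proof}
By \eqref{eq:phi} and Lemmas~\ref{lem:mp} and~\ref{lem:iso} with $\kappa=0$, there is $\zeta\in\mathscr X_\infty$ such that
\[
L\zeta=0,\qquad B_0\zeta=-1,\qquad \zeta\ge0 .
\]
Let $K$ be either end state of $h$. The corresponding limit of $A$ is $\operatorname{diag}(K_p^{-1},K_p^{-3})$, so the limit of $\zeta$ is $\int_{-m}^pK_p^3$. By Lemma~\ref{lem:ends}, the function $B_g\zeta=g\zeta-1$ therefore tends to $F(\lambda)^{-2}-1<0$ upstream and to $F_+(\beta)^{-2}-1<0$ downstream. Hence $B_g\zeta\le-c$ outside a compact subset of $\mathcal T$.

Let $z=\sigma h_q$, with $\sigma$ as in \eqref{eq:M}. Then $z\ge0$, $Lz=0$ and $B_gz=-|\beta|r'\le0$. If $\beta\ne0$, then $|\beta|r'$ has a positive minimum on that compact set, so for large $M$
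\[
B_g(\zeta+Mz)\le-c\quad\text{on all of }\mathcal T .
\]
This also holds if $\beta=0$, since then $h=H$, $z=0$ and $\zeta=\int_{-m}^pH_p^3$. As $B_g\varphi$ is bounded, $\Phi=\varphi+t(\zeta+Mz)$ is a barrier for large $t$.
\end{proof}

\begin{prop}[Local continuation]\label{prop:local}
Let $(\beta_0,w_0)\in\mathcal M$. Then $\mathcal F_w(\beta_0,w_0)\colon\mathscr X_\infty\to\mathscr Y_\infty$ is an isomorphism. Near $(\beta_0,w_0)$, the zero set of $\mathcal F$ is the graph of a real-analytic function of $\beta$, defined on an open interval around $\beta_0$, and this graph lies in $\mathcal M$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:barrier} provides a barrier $\Phi$, so Lemma~\ref{lem:iso} gives the isomorphism. The analytic implicit function theorem~\cite[Theorem 4.5.4]{BT} gives the graph. At a zero $(\beta,w)$ close to $(\beta_0,w_0)$ we still have $\sup_{\mathcal T}h<d_\cri$, and $2\Phi$ is a barrier there, because $A$ changes little in $C_b^1$. Choose $\sigma=\pm1$ with $\sigma\beta\ge0$. Then \eqref{eq:hq} and Lemma~\ref{lem:mp} give $\sigma h_q\ge0$.
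\end{proof}

\section{Speed bounds and compactness}\label{sec:comp}

\subsection{Bounds for the speed}
For a solution of \eqref{eq:h}, define
\[
\Lambda=\frac{1+h_q^2}{2h_p^2}-\Gamma=-a_2(\nabla h)-\Gamma .
\]
On the laminar flow $H(\cdot\,;\mu)$ this function equals $\mu/2$. The chain rule gives $\Lambda_q=-(A\nabla h_q)_2$, and the interior equation reads $\Lambda_p=(A\nabla h_q)_1$. That is,
\begin{equation}\label{eq:CR}
\nabla\Lambda=JA\nabla h_q,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}

\begin{lemma}[Two-sided speed bound]\label{lem:speed}
If $(\beta,w)\in\mathcal M$, then $2\Lambda$ lies between $\lambda$ and $\lambda_+(\beta)$ throughout $\overline\Omega$.
\end{lemma}

\begin{proof}
Since $AJA=(\det A)J$, equation \eqref{eq:CR} implies
\[
\dv(h_p^4A\nabla\Lambda)=\dv(J\nabla h_q)=0 .
\]
At the two ends, $2\Lambda$ tends uniformly to $\lambda$ and $\lambda_+(\beta)$. By the weak maximum principle, it suffices to check the claim on $\mathcal T$ and $\mathcal B$. On $\mathcal T$, the function $\Lambda=Q/2-\beta r-gh$ is monotone by \eqref{eq:M}, so it lies between its limits. On $\mathcal B$ we have $h_q=0$. Moreover $h_p$ lies between $H'$ and $H_\beta'$ there, because $h$ lies between $H$ and $H_\beta$ and all three vanish on $\mathcal B$.
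\end{proof}

In particular, on $\mathcal M$,
\begin{equation}\label{eq:hp}
h_p^2=\frac{1+h_q^2}{2\Lambda+2\Gamma},\qquad
2\Lambda+2\Gamma\ge\lambda_\cri+2\min\Gamma>0 .
\end{equation}

\subsection{Regularity and convergence of fronts}

\begin{lemma}[Uniform regularity]\label{lem:reg}
For each $M>0$ there are $c,C>0$ such that every $(\beta,w)\in\mathcal M$ with $|\beta|+\|h_p\|_0\le M$ satisfies $h_p\ge c$ and $\|h\|_{4+\alpha}\le C$.
\end{lemma}

\begin{proof}
All bounds below are uniform over such fronts. Write $z=h_q$. Lemma~\ref{lem:speed} bounds $\Lambda$, so \eqref{eq:hp} gives $h_p\ge c$ and $|z|\le C$. Thus $A$ is bounded and uniformly positive definite. Also $0\le h\le d_\cri$.

We first find a H\"older bound. Let $G=(0,\,gz(q,0)+\beta r'(q))$, a bounded vector field on $\Omega$. By \eqref{eq:hq},
\[
\int_\Omega(A\nabla z-G)\cdot\nabla v=0
\]
for every compactly supported $v\in C^1(\overline\Omega)$ that vanishes on $\mathcal B$. With $S=\operatorname{diag}(1,-1)$, extend $(z,A,G)$ across $\mathcal T$ by the values of $(z,SAS,SG)$ at the mirror point, and across $\mathcal B$ by those of $(-z,SAS,-SG)$. The extensions satisfy $\dv(A\nabla z)=\dv G$ weakly for $-2m<p<m$. Hence (E2) bounds $\nabla z$ in $L^s(\Omega_j)$, uniformly in $j$, and \eqref{eq:CR} does the same for $\nabla\Lambda$. Since $s>2$, Morrey's inequality bounds $z$ and $\Lambda$ in $C_b^{\delta}$ for some $\delta\in(0,\alpha]$.

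Now suppose that $z$ and $\Lambda$ are bounded in $C_b^{k+\delta}$, for some $k\in\{0,1,2\}$ and $\delta\in(0,\alpha]$. By \eqref{eq:hp}, so are $h_p$ and $A$. Since $Lz=0$ and $B_0z=-gz-\beta r'$, estimate (E1) bounds $z$ in $C_b^{k+1+\delta}$, and then \eqref{eq:CR} bounds $\Lambda$ in that space. One use of this step gives bounds in $C_b^{1+\delta}\subset C_b^\alpha$. Three more, with $\delta=\alpha$, give bounds in $C_b^{3+\alpha}$. By \eqref{eq:hp}, $\nabla h$ is bounded in $C_b^{3+\alpha}$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $(\beta_n,w_n)\in\mathcal M$, with $\beta_n\to\beta\in(-\infty,\beta_\cri)$ and $\sup_n\|\partial_ph_n\|_0<\infty$. Then a subsequence converges in $\R\times\mathscr X_\infty$ to a point of $\mathcal M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reg} we may pass to a subsequence along which $\sigma$ is constant and $h_n\to h$ in $C^3_\loc$. The limit belongs to $C_b^{4+\alpha}$, solves \eqref{eq:h}, and satisfies $h_p\ge c$, $\sigma\beta\ge0$ and $\sigma h_q\ge0$. Being bounded and monotone in $q$, it has limits at both ends, so $w=h-H\in\mathscr X_\infty$. Since $H_{\beta_n}\to H_\beta$ uniformly, $h$ lies between $H$ and $H_\beta$, and so $\sup_{\mathcal T}h<d_\cri$. Thus $(\beta,w)\in\mathcal M$, and Lemma~\ref{lem:ends} shows that the end states of $h$ are $H$ and $H_\beta$.

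For $q\ge R$, the value $h_n(q,p)$ lies between $h_n(R,p)$ and $H_{\beta_n}(p)$, while $h(q,p)$ lies between $h(R,p)$ and $H_\beta(p)$. The same reasoning applies for $q\le-R$, and $h_n\to h$ uniformly for $|q|\le R$. Therefore
\[
\limsup_{n\to\infty}\|h_n-h\|_0\le\|h(R,\cdot)-H_\beta\|_0+\|h(-R,\cdot)-H\|_0 .
\]
The right side tends to zero as $R\to\infty$. So $h_n\to h$ uniformly, and interpolation with the $C_b^{4+\alpha}$ bound gives convergence in $C_b^{3+\alpha}$.
\end{proof}

\section{Global continuation and the main result}\label{sec:glob}

As in~\cite{CWZ}, the degeneration of a solution is measured by
\[
N(\beta,w)=\|w\|_{3+\alpha}+|\beta|+\frac1{\inf h_p}+\frac1{F_+(\beta)-1}.
\]

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\mathcal C$ be the connected component of $(0,0)$ in $\mathcal F^{-1}(0)\subset\mathscr U$. Then
\[
\mathcal C=\{(\beta,w(\beta)):\beta_-<\beta<\beta_+\},\qquad -\infty\le\beta_-<0<\beta_+\le\beta_\cri,
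\]
where $\beta\mapsto w(\beta)\in\mathscr X_\infty$ is real analytic. At each point of $\mathcal C$, the operator $\mathcal F_w$ is an isomorphism and $h$ has the end states $H$ and $H_\beta$. The branches $\mathcal C^\pm=\mathcal C\cap\{\pm\beta\ge0\}$ have the following properties.
\begin{enumerate}
\item[(a)] On $\mathcal C^\pm\setminus\{(0,0)\}$ we have $\pm w_q>0$ in $\Omega\cup\mathcal T$ and $\pm w_{qp}>0$ on $\mathcal B$.
\item[(b)] On $\mathcal C^-$, at least one of the following holds:
\begin{enumerate}
\item[$(i^-)$] $\|h_p\|_0\to\infty$ as $\beta\downarrow\beta_-$;
\item[$(ii^-)$] $\beta_-=-\infty$.
\end{enumerate}
\item[(c)] On $\mathcal C^+$, at least one of the following holds:
\begin{enumerate}
\item[$(i^+)$] $\|h_p\|_0\to\infty$ as $\beta\uparrow\beta_+$;
\item[$(ii^+)$] $\beta_+=\beta_\cri$, so that $F_+(\beta)\downarrow1$ as $\beta\uparrow\beta_+$.
\end{enumerate}
\item[(d)] $N(\beta,w(\beta))\to\infty$ as $\beta\to\beta_\pm$. In particular, $\sup_{\mathcal C^\pm}N=\infty$.
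\end{enumerate}
\end{theorem}

\begin{proof}
By an \emph{arc} we mean a continuous map from an open interval into $\mathscr X_\infty$ whose graph lies in $\mathcal M$. By Proposition~\ref{prop:local}, every point of $\mathcal M$ lies on an arc, and arcs are real analytic. Two arcs that agree at one value of $\beta$ agree on their common interval, since the set where they agree is open and closed in it. The union of all arcs through $(0,0)$ is therefore a maximal arc $w(\cdot)$, defined on an interval $I=(\beta_-,\beta_+)$ containing $0$.

We claim that if an endpoint $\beta_*$ of $I$ lies in $(-\infty,\beta_\cri)$, then $\|h_p\|_0\to\infty$ as $\beta\to\beta_*$ in $I$. If not, Lemma~\ref{lem:compact} gives $\beta_n\in I$ with $(\beta_n,w(\beta_n))\to(\beta_*,w_*)\in\mathcal M$. By Proposition~\ref{prop:local}, an arc through $(\beta_*,w_*)$ contains $(\beta_n,w(\beta_n))$ for large $n$. It therefore extends $w(\cdot)$ beyond $\beta_*$, contrary to maximality.

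The graph of $w(\cdot)$ is connected. It is open in $\mathcal F^{-1}(0)$ by Proposition~\ref{prop:local}, and closed in $\mathscr U$ by the claim. Hence it equals $\mathcal C$. The claim also gives (b) and (c), and these imply (d). As $\mathcal C\subset\mathcal M$, the statements on $\mathcal F_w$ and on the end states follow from Proposition~\ref{prop:local} and Lemma~\ref{lem:ends}.

It remains to prove (a). For $\beta\neq0$, the function $z=\operatorname{sgn}(\beta)\,w_q\ge0$ satisfies $Lz=0$ and $B_gz<0$ by \eqref{eq:hq}. At a zero of $z$ on $\mathcal T$ we would have $z_q=0$ and $z_p\le0$, hence $B_gz\ge0$. So $z>0$ on $\mathcal T$. The strong maximum principle gives $z>0$ in $\Omega$, and Hopf's lemma gives $z_p>0$ on $\mathcal B$.
\end{proof}

\begin{remark}
The curve in~\cite[Theorem 6.3]{CWZ} is our $\mathcal C$. By its construction, that curve is a connected set of zeros of $\mathcal F$ containing $(0,0)$, so it lies in $\mathcal C$. It is also maximal, in the sense that it contains every locally analytic curve of zeros through $(0,0)$ along which $\mathcal F_w$ is Fredholm of index zero. So it contains $\mathcal C$. Its two branches are the continuations of the two halves of the local curve at $(0,0)$, and these are $\mathcal C^\pm$. Thus (a)--(d) include every assertion of that theorem.
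\end{remark}

\begin{remark}
The proof also shows how the alternatives $(i^\pm)$ can occur. By \eqref{eq:hp}, the relative speed has a positive lower bound on all of $\mathcal C$, so the flows never approach stagnation. By \eqref{eq:hq} and the maximum principle, $\|h_q\|_0=\sup_{\mathcal T}|h_q|$. Hence, by \eqref{eq:hp} again, $\|h_p\|_0\to\infty$ forces the maximal slope of the free surface to tend to infinity.
\end{remark}

\end{document}
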